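\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\KC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sampler}{\textsc{Envelope-Sampling}}
\newcommand{\filter}{\textsc{Envelope-Filtering}}
\newcommand{\search}{\textsc{Block-Search}}

\title{Parallel Submodular Maximization without Randomness,\\
and the Deterministic Complexity of the Multilinear Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
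\maketitle

\begin{abstract}
We study how much of submodular maximization depends on random sampling. A monotone
submodular function can be maximized to within $1-1/e-\epsilon$ under a cardinality
constraint in $\Oh(\log n)$ rounds of parallel value queries~\cite{BRS19a,EN19}, and under a
matroid constraint in $\Oh(\log^2 n)$ rounds. These algorithms rely on estimating expected
values of random sets. To our knowledge, no deterministic algorithm was known to achieve
any constant factor in $n^{1-\Omega(1)}$ rounds.

We give a deterministic $1-1/e-\epsilon$ approximation for every matroid constraint that uses
$\Oh(\log n)$ rounds and $n^{\Oh(\log n)}$ queries. With another setting of one parameter it
runs in polynomial time and uses $\Oh(n^{\gamma})$ rounds, for any constant $\gamma>0$.

We also determine the deterministic query complexity of the underlying sampling task, which is
to evaluate the multilinear extension of a monotone submodular function to within a small
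constant relative error. One round of $n^{\Oh(\log n)}$ queries suffices, and
$n^{\Omega(\log n/\log\log n)}$ queries are necessary in any number of rounds.
\emph{Sampling can therefore be removed from this task at quasi-polynomial cost, and it cannot
be removed at polynomial cost.}
\end{abstract}

\newpage

\section{Introduction}

This paper concerns the role of randomness in parallel submodular maximization. For a monotone
submodular function on $n$ elements and a cardinality constraint $k$, the greedy algorithm is a
$1-1/e$ approximation~\cite{NWF78}, and a better constant requires exponentially many value
queries~\cite{NW78}. Greedy is deterministic, but it is sequential. Its \emph{adaptivity}, the
number of rounds it needs when the queries of a round are issued together, is $k$.

Balkanski and Singer~\cite{BS18} showed that a constant factor can be reached in $\Oh(\log n)$
rounds, and that polynomially many queries per round force $\Omega(\log n/\log\log n)$ rounds.
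Balkanski, Rubinstein and Singer~\cite{BRS19a}, and independently Ene and Nguyen~\cite{EN19},
then obtained $1-1/e-\epsilon$ in $\Oh(\log n)$ rounds. The same ratio was later obtained for
matroids in $\Oh(\log^2 n)$ rounds~\cite{BRS19b,CQ19b,ENV19}.

All of these algorithms rest on one dichotomy: a random block of elements either has high value,
or lowers the marginal contributions of many other elements. The expectations that decide
between the two cases are essentially values of the \emph{multilinear extension} $F(x)$, the
expected value of a set that contains each element $a$ independently with probability $x_a$.
This extension is the standard relaxation of the area~\cite{CCPV11}, and it is evaluated by
sampling. The recent deterministic algorithms with optimal ratio~\cite{BF24,BF25} avoid it, and
they change one element at a time. Two questions remain.

\begin{itemize}
\item \emph{Can a deterministic algorithm obtain the exponential speedup in adaptivity?}
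\item \emph{How many queries does a deterministic algorithm need to evaluate the multilinear
extension?}
\end{itemize}

Our first result addresses the first question, for all matroids.

\begin{theorem*}
For every constant $\epsilon>0$ and every $L\in[2,n]$, there is a deterministic
$1-1/e-\epsilon$ approximation for maximizing a monotone submodular function under a matroid
constraint that uses $\Oh(L\log n)$ rounds and $n^{\Oh(\log n/\log L)}$ queries.
\end{theorem*}

At $L=2$ this is the approximation and adaptivity of~\cite{BRS19a}, with no randomness and
quasi-polynomially many queries. At $L=n^{\gamma/2}$ it is a deterministic polynomial-time
algorithm with $\Oh(n^\gamma)$ rounds. Our second result answers the second question up to a
factor $\log\log n$ in the exponent.

\begin{theorem*}
For every constant $\epsilon>0$, the multilinear extension of a monotone submodular function can
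be evaluated deterministically at any point, to within a factor $1\pm\epsilon$, by one round of
$n^{\Oh(\log n)}$ queries. For $\epsilon=10^{-4}$, every deterministic algorithm for this task
makes $n^{\Omega(\log n/\log\log n)}$ queries, whatever its adaptivity.
\end{theorem*}

We do not obtain polylogarithmic adaptivity and polynomially many queries at the same time.
Our lower bound concerns evaluation and does not exclude such an algorithm for maximization.
That question remains open.

\subsection{Technical overview}

The dichotomy above uses one fact about a random sequence $a_1,\dots,a_t$: each $a_i$ is
independent of its predecessors. Its marginal contribution is therefore that of an average
element. This independence takes $t\log n$ random bits. The usual substitutes, bounded
independence and small randomly chosen sample spaces, both fail to preserve expectations of
submodular functions~\cite{CUV26,AUV26}.

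Diminishing returns lets us ask for less. It suffices that $a_i$ is independent of some
\emph{superset} $T_i$ of its predecessors, since its contribution to the predecessors is at least
its contribution to $T_i$. We call $T_i$ an \emph{envelope}. An envelope can hide $a_i$ even when
the predecessors determine $a_i$, because it does not say which of its members are the
predecessors. We show that a Nisan--Wigderson design gives envelopes of expected size at most
$Lt$ from $\Oh(\log^2 n/\log L)$ random bits. By enumerating all seeds we find either a
valuable sequence or a small envelope that filters the ground set. For matroids we charge each
element an exchange price, and we use the resulting procedure as the improvement step of a
local search that makes a constant number of moves.

To evaluate the multilinear extension, we average the function over unions of a few such
sequences and a much smaller number of envelopes. A hybrid argument replaces the sequences by
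truly random sets. The error of each replacement is the effect of adding one more envelope, and
these errors telescope.

The lower bound uses the fact that the Kolmogorov complexity of a small set is submodular up to
an additive $\Oh(\log\log n)$. A strictly concave function of $|S|$ absorbs this error. We obtain
two submodular functions that agree on all sets with short descriptions and differ on random
sets. Every query of a deterministic algorithm with few queries has a short description.

\subsection{Paper organization}

Related work and notation complete this section. Section~\ref{sec:sampler} constructs the
envelopes. Section~\ref{sec:filter} presents the filtering procedure, and
Section~\ref{sec:search} uses it to prove the result on maximization.
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the two bounds for the multilinear
extension. They do not depend on Sections~\ref{sec:filter} and~\ref{sec:search}.

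\subsection{Related work}

\paragraph{Adaptivity.}
Logarithmic adaptivity is compatible with a linear number of queries~\cite{FMZ19}, and the
exact ratio $1-1/e$ needs polynomially many rounds~\cite{LLV20}. Continuous algorithms such
as~\cite{CQ19a} are deterministic if $F$ and its gradient are given by an oracle. With value
queries they sample. Scoring every element of a sequence against its prefix, as we do, comes
from the adaptive sequencing method of~\cite{BRS19b}. For explicit set systems, pairwise
independence gives deterministic parallel algorithms~\cite{BRS94}.

\paragraph{Deterministic submodular maximization.}
Buchbinder and Feldman asked whether randomness is necessary in this area~\cite{BF18}. They later
obtained $1-1/e-\epsilon$ for matroids by a deterministic sequential local search~\cite{BF24},
which builds on Filmus and Ward~\cite{FW14}. The potential in Section~\ref{sec:search} and the
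telescoping sum in its analysis are theirs. What is new there is a large improvement in few
rounds. Accepting an element when it outbids the element it displaces is a familiar rule from
streaming algorithms~\cite{CK15}.

\paragraph{Universal families.}
The closest work concerns deterministic non-adaptive algorithms for \emph{unconstrained}
maximization. Following Chekuri, Ueltzen and Vondr\'ak~\cite{CUV26}, Adamczyk, Ueltzen and
Vondr\'ak~\cite{AUV26} recently approximated $F(\frac12,\dots,\frac12)$ with polynomially many
queries, for all nonnegative submodular functions, monotone or not. Their tool is a Gaussian
comparison inequality. It allows arbitrary marginals, but their sample spaces are constructed
for the uniform distribution. Constrained problems involve marginals as small as $1/n$, and
Theorem~\ref{thm:lower} shows that a polynomial bound is false for general marginals.

\paragraph{Pseudorandomness and Kolmogorov complexity.}
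Reading many strings from nearly disjoint parts of one seed is due to Nisan and
Wigderson~\cite{NW94}; see also~\cite{IW97}. The average intersection bound we use is that of the
weak designs of Raz, Reingold and Vadhan~\cite{RRV02}. An envelope plays the role of the lookup
tables in their reconstruction arguments. Approximate submodularity of Kolmogorov complexity is
classical~\cite{ZL70,HRSV00}.

\subsection{Basic definitions and notation}

\paragraph{Submodularity.}
The ground set $N$ has $n$ elements, and $f_S(X)=f(S\cup X)-f(S)$. A function
$f:2^N\to\R_{\ge0}$ is monotone submodular if $f_S(a)\ge f_T(a)\ge 0$ for all $S\subseteq T$
and $a\in N$. We assume $f(\emptyset)=0$, since our guarantees for $f-f(\emptyset)$ imply those
for $f$. We use the standard facts that $f_T(X)\le f_S(X)\le\sum_{a\in X}f_S(a)$ for
$S\subseteq T$, that $F$ is monotone, and that $F(\theta x)\ge\theta F(x)$ for
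$\theta\in[0,1]$. For $w\in\R^N_{\ge0}$ we write $w(S)=\sum_{a\in S}w(a)$ and $|w|=w(N)$.
The unit vector of $a$ is $\one_a$. Logarithms are binary unless written $\ln$.

\paragraph{Adaptivity.}
An algorithm uses $r$ rounds if its value queries form $r$ batches, each determined by the
answers to earlier batches. We state the number of queries separately. Given a matroid $\M$ on
$N$, $\OPT$ is the largest value of an independent set. As in~\cite{BRS19b}, calls to the
independence oracle are not counted as rounds, because even finding a base takes polynomially many
rounds of such calls~\cite{KUW88}. Appendix~\ref{app:depth} discusses parallel time.

\section{\sampler: A Short Seed for Diminishing Returns}\label{sec:sampler}

\subsection{Description of the sampler}

The parameters are integers $m\ge1$ and $1\le t\le 2^m$, a number $L\ge2$, and a vector
$\mu\in\R_{\ge0}^N$ with $|\mu|\le1$ whose entries are multiples of $2^{-m}$. Fix a map
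$\pi:\{0,1\}^m\to N\cup\{\bot\}$ under which each $a\in N$ has $2^m\mu(a)$ preimages. The symbol
$\bot$ stands for no element. It is omitted from sets and contributes zero to sums.

Let $q$ be the least power of two with $q\ge\max\{2,m/\ln L\}$. A \emph{seed} consists of two
independent parts:
\begin{itemize}
\item a uniformly random table $z\in\{0,1\}^{m\times q}$;
\item a hash function $H:[t]\to[q]^m$ whose values are uniform and pairwise independent.
\end{itemize}
A random affine map over $\mathbb F_2$ with a Toeplitz matrix gives such an $H$ from
$\Oh(m\log q)$ bits. A seed therefore has $\Oh(mq)=\Oh(m+m^2/\log L)$ bits.

Index $i$ reads one cell from each row of the table. This defines
\[
u_i=\big(z[p,H(i)_p]\big)_{p\in[m]},\qquad a_i=\pi(u_i),\qquad R_i=\{a_1,\dots,a_i\},
\]
with $R_0=\emptyset$. Let $U_i$ be the set of strings $u\in\{0,1\}^m$ for which there is a
$j\neq i$ such that $u$ agrees with $u_j$ in every row $p$ with $H(j)_p\neq H(i)_p$. These are
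the strings that the other indices could read if the cells read by $i$ were rewritten. The $i$th
\emph{envelope} is $T_i=\pi(U_i)$.

\subsection{Analysis}

\begin{lemma}\label{lem:envelope}
For every $i\in[t]$ and a uniformly random seed:
\begin{enumerate}
\item[(a)] $R_{i-1}\subseteq T_i$;
\item[(b)] $a_i$ is independent of $T_i$, and $\Pr[a_i=a]=\mu(a)$ for all $a\in N$;
\item[(c)] $\Pr[a\in T_i]\le Lt\mu(a)$ for all $a\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $u_j\in U_i$ for $j\ne i$. For (b), condition on $H$ and on all cells
that $i$ does not read. This determines $U_i$ and leaves $u_i$ uniform.

For (c), fix a string $u$ and an index $j\neq i$. Let $d$ be the number of rows $p$ with
$H(j)_p=H(i)_p$. Given $H$, the string $u_j$ agrees with $u$ in the other $m-d$ rows with
probability $2^{d-m}$. By pairwise independence $d$ is binomial with parameters $m$ and $1/q$, so
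$\E[2^d]=(1+1/q)^m\le e^{m/q}\le L$. A union bound over $j$ and over the $2^m\mu(a)$ preimages
of $a$ gives (c).
\end{proof}

The next lemma takes the place of full independence.

\begin{lemma}\label{lem:score}
Let $\sigma(a,S)\ge0$ be nonincreasing in the set $S$ for each $a\in N$. Then
\[
\E\Big[\sum_{i=1}^t\sigma(a_i,R_{i-1})\Big]\ \ge\ \sum_{i=1}^t\sum_{a\in N}\mu(a)\,\E[\sigma(a,T_i)].
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:envelope}(a), $\sigma(a_i,R_{i-1})\ge\sigma(a_i,T_i)$. Take expectations using
Lemma~\ref{lem:envelope}(b).
\end{proof}

\section{\filter: A Large Improvement in $\Oh(L\log n)$ Rounds}\label{sec:filter}

This section solves an exchange problem. We are given a monotone submodular function $h$ on $N$
with $h(\emptyset)=0$, a matroid $\M'$ on a disjoint union $N\sqcup B$ in which $B$ is
independent, and weights $c\in\R^B_{\ge0}$. We are also given $\delta\in(0,1)$ and $V>0$ such that
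\begin{equation}\label{eq:scale}
h(I)\le V\qquad\text{for every independent } I\subseteq N.
\end{equation}
The set $B$ is part of a current solution. The goal is to trade some of it for a set
$I\subseteq N$ whose value exceeds the weight given up.

\subsection{Description of the algorithm}

\paragraph{Prices.}
A vector $w\in\R^N_{\ge0}$, together with $c$, assigns weights to $N\sqcup B$. Let $A_\theta(w)$
be the set of elements of weight greater than $\theta$. With rank and span taken in $\M'$, define
\[
\rho(w)=\int_0^\infty\rk(A_\theta(w))\,d\theta,\qquad
p_w(a)=\int_0^\infty\one\big[a\in\spn(A_\theta(w))\big]\,d\theta .
\]
By the matroid greedy algorithm, $\rho(w)$ is the maximum weight of an independent set. We call
$p_w(a)$ the \emph{price} of $a$. Loops have infinite price.

\paragraph{Scores.}
Let $Z_w\subseteq N$ be the support of $w$. The \emph{score} of $a\in N$ is its marginal
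contribution, provided that this beats its price by a margin:
\[
s_w(a)=\begin{cases}h_{Z_w}(a)&\text{if } p_w(a)\le(1-\delta)\,h_{Z_w}(a),\\
0&\text{otherwise.}\end{cases}
\]
For $R\subseteq N$, let $w[R]=w+\sum_{a\in R}s_w(a)\one_a$. The total score is $\Phi(w)=s_w(N)$.

The algorithm keeps two vectors. The vector $v$ records accepted elements. The vector $w$ also
records elements that serve only to filter others. Its parameters are
\[
K=\lceil\log(n/\delta)\rceil+1,\qquad \eta=\frac{\delta}{4LK},\qquad m=\lceil\log(n/\eta)\rceil .
\]

\begin{algorithm}[H]
\caption{\filter}
\begin{algorithmic}
\STATE \textbf{Input:} $h,\ \M',\ B,\ c,\ V,\ \delta,\ L$
\STATE $w\leftarrow0$, $v\leftarrow0$
\WHILE{$\Phi(w)\ge\delta V$ and $|v|<\delta V$}
  \STATE list all seeds of \sampler\ with $\mu\equiv2^{-m}$ and $t=\lceil 2^m\eta V/\Phi(w)\rceil$
  \IF{some seed has an envelope $T$ with $s_w(T)\le4L\eta V$ and $\Phi(w[T])\le\Phi(w)/2$}
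    \STATE $w\leftarrow w[T]$ \hfill (filtering step)
  \ELSE
    \STATE for each seed let $y=\sum_{i=1}^t s_{w[R_{i-1}]}(a_i)\,\one_{a_i}$
    \STATE choose a seed that maximizes $|y|-s_w(R_t)/8$
    \STATE $v\leftarrow v+y$, $w\leftarrow w[R_t]$ \hfill (adding step)
  \ENDIF
\ENDWHILE
\STATE \textbf{if} $|v|<\delta V$ \textbf{then return} \textsc{fail}
\RETURN a maximum-weight independent set $I\sqcup B'$ for the weights $v$ on $N$ and $c$ on $B$
\end{algorithmic}
\end{algorithm}

The sampler's parameters are valid: $|\mu|\le\eta\le1$, and $t\le2^m$ because
$\Phi(w)\ge\delta V\ge\eta V$.

\subsection{Analysis}

We first record the properties of prices and scores. We then show that every iteration makes
progress, and that the accepted elements yield an improvement.

\begin{lemma}\label{lem:prices}
Let $w,w'\in\R^N_{\ge0}$.
\begin{enumerate}
\item[(a)] If $w\le w'$, then $p_w\le p_{w'}$ and $s_w\ge s_{w'}$.
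\item[(b)] If $O\subseteq N$ is independent, then $\sum_{o\in O}p_w(o)\le\rho(w)\le c(B)+|w|$.
\item[(c)] If $w(a)=0$ and $\lambda\ge p_w(a)$, then $\rho(w+\lambda\one_a)=\rho(w)+\lambda-p_w(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sets $A_\theta$ and the support grow with $w$. So prices rise and marginal contributions
fall. In particular, an element that passes the price test at $w'$ also passes it at $w$.

(b) The span of $A_\theta(w)$ contains at most $\rk(A_\theta(w))$ elements of $O$. Integrating gives
the first inequality. The second holds because $c(B)+|w|$ is the total weight.

(c) The set $A_\theta$ gains $a$ exactly when $\theta<\lambda$. The values of $\theta$ with
$a\in\spn(A_\theta(w))$ form an initial interval of length $p_w(a)$. So the rank rises by one on
an interval of length $\lambda-p_w(a)$.
\end{proof}

\subsubsection{The number of iterations}

Only non-loops have positive score, so \eqref{eq:scale} gives $\Phi(w)\le nV$ for all $w$.

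\begin{lemma}\label{lem:dichotomy}
In every adding step, $|y|\ge\eta V/8$ and $s_w(R_t)\le8|y|$.
\end{lemma}
\begin{proof}
Put $\xi=t2^{-m}\Phi(w)$. Since $2^m\eta V/\Phi(w)\ge1$, the choice of $t$ gives
$\eta V\le\xi\le2\eta V$. Consider a uniformly random seed. By Lemma~\ref{lem:envelope},
\[
\E[s_w(R_t)]\le\xi\qquad\text{and}\qquad\E[s_w(T_i)]\le L\xi\le2L\eta V .
\]
By Markov's inequality, $s_w(T_i)\le4L\eta V$ with probability at least $1/2$. On this event
$\Phi(w[T_i])>\Phi(w)/2$, because no filtering step was available. Hence
$\E[\Phi(w[T_i])]\ge\Phi(w)/4$ for every $i$.

By Lemma~\ref{lem:prices}(a), $\sigma(a,S)=s_{w[S]}(a)$ is nonincreasing in $S$. Lemma~\ref{lem:score}
gives
\[
\E|y|\ \ge\ \sum_{i=1}^t2^{-m}\,\E[\Phi(w[T_i])]\ \ge\ \xi/4 .
\]
So the chosen seed has $|y|-s_w(R_t)/8\ge\xi/8\ge\eta V/8$, which implies both claims.
\end{proof}

\begin{lemma}\label{lem:iterations}
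There are at most $K$ filtering steps and at most $32LK+1$ adding steps. After every iteration,
$h(Z_w)\le|w|\le8|v|+\delta V$.
\end{lemma}
\begin{proof}
The total score starts at no more than $nV$ and never increases. A filtering step starts with
$\Phi(w)\ge\delta V$ and at least halves it, so there are at most $K$ of them. An adding step
starts with $|v|<\delta V$ and raises $|v|$ by at least $\eta V/8$, so there are at most
$8\delta/\eta+1=32LK+1$ of them.

Replacing $w$ by $w[R]$ raises $|w|$ by $s_w(R)$. Each element that enters the support has
$s_w(a)=h_{Z_w}(a)$, so $h(Z_w)$ rises by at most $s_w(R)$. This proves $h(Z_w)\le|w|$. Filtering
steps contribute at most $4L\eta VK=\delta V$ to $|w|$. Adding steps contribute at most $8|v|$ by
Lemma~\ref{lem:dichotomy}.
\end{proof}

\subsubsection{The value of the accepted elements}

\begin{lemma}\label{lem:accepted}
After every iteration, $v\le w$ and
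\begin{equation}\label{eq:inv}
h(I)\ge v(I)\ \text{ for all } I\subseteq N,\qquad\qquad \rho(v)\ge c(B)+\delta|v| .
\end{equation}
\end{lemma}
\begin{proof}
The claims hold initially, because $B$ is independent. Filtering steps only increase $w$. For an
adding step, write $w_i=w[R_i]$, $\lambda_i=s_{w_{i-1}}(a_i)$ and
$v_i=v+\sum_{j\le i}\lambda_j\one_{a_j}$. We show by induction on $i$ that $v_i\le w_i$ and that
$v_i$ satisfies \eqref{eq:inv}. There is nothing to prove when $\lambda_i=0$.

Suppose $\lambda_i>0$. Then $a_i$ has positive marginal contribution to the support of $w_{i-1}$,
so $v_{i-1}(a_i)=w_{i-1}(a_i)=0$. Also $\lambda_i\le s_w(a_i)\le w_i(a_i)$, and hence $v_i\le w_i$.
From $v_{i-1}\le w_{i-1}$ and the definition of the score,
\[
h_{Z_{v_{i-1}}}(a_i)\ge\lambda_i\qquad\text{and}\qquad p_{v_{i-1}}(a_i)\le(1-\delta)\lambda_i .
\]
For a set $I\ni a_i$, let $I'=I\cap Z_{v_{i-1}}$. The first inequality gives
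$h(I)\ge h(I')+h_{I'}(a_i)\ge v_{i-1}(I')+\lambda_i=v_i(I)$. Sets that avoid $a_i$ are unaffected.
The second inequality and Lemma~\ref{lem:prices}(c) give $\rho(v_i)\ge\rho(v_{i-1})+\delta\lambda_i$.
\end{proof}

\paragraph{Main result for \filter.}
The procedure either improves on $B$ or certifies that no large improvement exists.

\begin{lemma}\label{lem:filter}
Assume \eqref{eq:scale}, let $\delta$ be constant, and let $L\in[2,n]$. Then \filter\ uses
$\Oh(L\log n)$ rounds and $n^{\Oh(\log n/\log L)}$ queries to $h$. Moreover:
\begin{enumerate}
\item[(a)] if it returns $I\sqcup B'$, then $h(I)+c(B')\ge c(B)+\delta^2V$;
\item[(b)] if it fails, then $h(O)\le c(B)+20\delta V$ for every independent $O\subseteq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
An iteration takes two rounds. The first determines the scores $s_w$. The second queries
$Z_{w[R]}$ and its one-element extensions, for every prefix and every envelope $R$ of every seed.
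Prices need no value queries. Since $m=\Oh(\log n)$, there are $n^{\Oh(\log n/\log L)}$ seeds and
polynomially many queries per seed. Lemma~\ref{lem:iterations} bounds the number of iterations.

In case (a) we have $|v|\ge\delta V$. Lemma~\ref{lem:accepted} gives
$h(I)+c(B')\ge v(I)+c(B')=\rho(v)\ge c(B)+\delta^2V$.

In case (b) we have $|v|<\delta V$, so the loop ended with $\Phi(w)<\delta V$. By
Lemma~\ref{lem:iterations}, $h(Z_w)\le|w|\le9\delta V$. In both cases of the definition of the
score, $s_w(o)\ge(1-\delta)h_{Z_w}(o)-p_w(o)$. Summing over $O$ and using
Lemma~\ref{lem:prices}(b) and \eqref{eq:scale},
\[
\delta V>\Phi(w)\ge(1-\delta)\big(h(O)-h(Z_w)\big)-c(B)-|w|\ge h(O)-c(B)-19\delta V.\qedhere
\]
\end{proof}

\section{\search: A Deterministic $1-1/e-\epsilon$ Approximation}\label{sec:search}

\subsection{Description of the algorithm}

Let $\epsilon\in(0,1)$, $\ell=\lceil1/\epsilon\rceil$ and $\delta=\epsilon/(80\ell)$. For now
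assume that we know a number $V$ with $0<2\,\OPT\le V\le4\,\OPT$. The algorithm keeps disjoint
blocks $S_1,\dots,S_\ell$ whose union $S$ is independent. Write $S_J=\bigcup_{j\in J}S_j$. Up to
scaling, the potential of~\cite{BF24} is
\[
g=\sum_{\emptyset\ne J\subseteq[\ell]}\alpha_{|J|}\,f(S_J),\qquad\text{where}\qquad
\alpha_d=\frac{\beta_d}{d\binom{\ell}{d}},\quad\beta_d=\Big(1+\frac1\ell\Big)^{d-1}.
\]
A move removes elements from a block $j$ and inserts elements into a block $i$. It is found by
\filter\ on the following input.

\begin{itemize}
\item The function is $h^i(I)=\sum_{J\ni i}\alpha_{|J|}f_{S_J}(I)$, the gain in $g$ from inserting
$I$ into block $i$.
\item The set $B_j$ is a copy of $S_j=\{b_1,b_2,\dots\}$, with weights
\[
c^j(b_p)=\sum_{J\ni j}\alpha_{|J|}\,f_{S_{J\setminus\{j\}}\cup\{b_1,\dots,b_{p-1}\}}(b_p).
\]
\item In the matroid $\M_j$ on $N\sqcup B_j$, the set $I\sqcup B'$ is independent if $I$, $B'$ and
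$S\setminus S_j$ are disjoint as subsets of $N$ and their union is independent in $\M$. It arises
from $\M$ by contracting $S\setminus S_j$, whose elements stay as loops, and adding parallel copies.
\end{itemize}

\begin{algorithm}[H]
\caption{\search}
\begin{algorithmic}
\STATE \textbf{Input:} $f,\ \M,\ V,\ \epsilon,\ L$
\STATE $S_1,\dots,S_\ell\leftarrow\emptyset$
\LOOP
  \STATE run \filter$(h^i,\M_j,B_j,c^j,V,\delta,L)$ for all $i,j\in[\ell]$ in parallel
  \STATE \textbf{if} all calls fail \textbf{then return} $S_1\cup\dots\cup S_\ell$
  \STATE take a pair $(i,j)$ whose call returned a set $I\sqcup B'$
  \STATE $S_j\leftarrow B'$, and then $S_i\leftarrow S_i\cup I$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \search}

By the definition of $\M_j$, the blocks stay disjoint and their union stays independent. Also
$\sum_{J\ni i}\alpha_{|J|}=\frac1\ell\sum_{d=1}^\ell\beta_d=(1+1/\ell)^\ell-1<2$. Hence
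$h^i(I)\le2f(I)\le V$ for independent $I$, and every call satisfies \eqref{eq:scale}.

\begin{lemma}\label{lem:moves}
\search\ makes at most $2(1+\ln\ell)/\delta^2$ moves.
\end{lemma}
\begin{proof}
Emptying block $j$ lowers $g$ by exactly $c^j(B_j)$. By submodularity, putting $B'$ back raises $g$
by at least $c^j(B')$. No set $S_J$ has grown at this point, so inserting $I$ into block $i$ raises
$g$ by at least $h^i(I)$. By Lemma~\ref{lem:filter}(a), a move gains at least $\delta^2V$. The
potential always lies between $0$ and $\OPT\sum_d\beta_d/d\le e(1+\ln\ell)\,\OPT\le2(1+\ln\ell)V$.
\end{proof}

We use the exchange theorem of Greene and Magnanti~\cite{GM75}: \emph{if $X$ and $O$ are bases and
$X=X_1\sqcup\dots\sqcup X_\ell$, then there is a partition $O=O_1\sqcup\dots\sqcup O_\ell$ such
that every $(X\setminus X_j)\cup O_j$ is a base.} Each $O_j$ has at least $|X_j|$ elements, hence
exactly $|X_j|$, so $O_j$ is disjoint from $X\setminus X_j$.

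\begin{lemma}\label{lem:ratio}
The set $S$ returned by \search\ satisfies $f(S)\ge(1-1/e-\epsilon)\,\OPT$.
\end{lemma}
\begin{proof}
Let $O$ be an optimal base. Extend $S$ to a base by enlarging its first block, and apply the
exchange theorem. This partitions $O$ into sets $O_j$ that are independent in $\M_j$. All calls
failed, so Lemma~\ref{lem:filter}(b) gives $h^i(O_j)\le c^j(B_j)+20\delta V$ for all $i$ and $j$.
Sum over $j$, use subadditivity of $h^i$, and average over $i$. Since
$20\ell\delta V\le\epsilon\,\OPT$,
\begin{equation}\label{eq:local}
\frac1\ell\sum_ih^i(O)-\sum_jc^j(B_j)\le\epsilon\,\OPT .
\end{equation}
Let $\Delta_d$ be the average of $\OPT-f(S_J)$ over all $J$ of size $d$. Using
$f_{S_J}(O)\ge\OPT-f(S_J)$,
\begin{align*}
\frac1\ell\sum_ih^i(O)&=\sum_J\alpha_{|J|}\frac{|J|}{\ell}f_{S_J}(O)\ \ge\ \frac1\ell\sum_{d=1}^\ell\beta_d\Delta_d,\\
\sum_jc^j(B_j)&=\sum_J\alpha_{|J|}\sum_{j\in J}\big(f(S_J)-f(S_{J\setminus\{j\}})\big)
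=\sum_{d=1}^\ell\beta_d(\Delta_{d-1}-\Delta_d).
\end{align*}
So the left side of \eqref{eq:local} is at least
$\sum_d(\beta_{d+1}\Delta_d-\beta_d\Delta_{d-1})=(1+1/\ell)^\ell\Delta_\ell-\OPT$. The number
$(1+1/\ell)^{-\ell}$ is at most $1/2$ and at most $(1+1/\ell)/e$. Therefore
\[
\OPT-f(S)=\Delta_\ell\le(1+1/\ell)^{-\ell}(1+\epsilon)\,\OPT
\le\Big(\frac1e+\frac\epsilon e+\frac\epsilon2\Big)\OPT.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$ and every $L\in[2,n]$, there is a deterministic algorithm that,
given a monotone submodular function and a matroid, finds an independent set of value at least
$(1-1/e-\epsilon)\,\OPT$ in $\Oh(L\log n)$ rounds. Its running time, including all oracle calls,
is $n^{\Oh(\log n/\log L)}$.
\end{theorem}
\begin{proof}
A query to $h^i$ and a weight $c^j(b)$ each take $\Oh(2^\ell)=\Oh(1)$ parallel queries to $f$.
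Prices and maximum-weight independent sets take polynomial time. Given a suitable $V$, the theorem
thus follows from Lemmas~\ref{lem:filter}, \ref{lem:moves} and~\ref{lem:ratio}.

To find $V$, use one round to compute the largest value $v^\star$ of an independent set of size at
most one. Then $v^\star\le\OPT\le nv^\star$. If $v^\star=0$, return $\emptyset$. Otherwise one of
the numbers $2^pv^\star$ with $1\le p\le\lceil\log n\rceil+1$ lies in $[2\,\OPT,4\,\OPT]$. Run
\search\ for all of them in parallel, and stop each run when it reaches the number of rounds
proved for a suitable $V$. Every run holds an independent set at all times. Return the best one.
\end{proof}

\section{Evaluating the Multilinear Extension in One Round}\label{sec:upper}

\subsection{Description of the estimator}

Let $x\in[0,1]^N$, $\epsilon\in(0,1)$, $r=\lceil10/\epsilon\rceil$ and $\tau=1/r$. Call $a$
\emph{light} if $x_a<\tau/n$, and \emph{heavy} otherwise. We use \sampler\ with $L=2$, $t=n$ and
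$m=\lceil\log(2r^4n^2)\rceil$. For light $a$, let $\mu(a)=0$. For heavy $a$, let
\[
\lambda_a=-\ln\big(1-(1-\tau)x_a\big)\in\Big[\frac{\tau}{2n},\ \ln r\Big],
\]
and let $\mu(a)$ be $\lambda_a/(r^2n)$ rounded down to a multiple of $2^{-m}$. Then $|\mu|\le1$,
and rounding loses at most a $\tau$ fraction of each entry.

Let $G=R_t$ be the set of all sampled elements, and let $T=T_i$ for a uniformly random index $i$.
Let $\Gamma$ be the union of $r^2$ copies of $G$ and $r$ copies of $T$, all independent. The estimate
is
\[
\widehat F=\E[f(\Gamma)]+\sum_{a\text{ light}}x_af(a),
\]
where the expectation is computed exactly by enumerating the seeds and indices.

\subsection{Analysis}

One hybrid argument gives both the upper and the lower estimate.

\begin{lemma}\label{lem:hybrid}
Let $X_1,\dots,X_M,Y_1,\dots,Y_M,D$ be independent random sets such that
$\E[f_{S\cup D}(X_j)]\le\E[f_S(Y_j)]$ for every $j$ and every fixed $S\subseteq N$. Let
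$X=\bigcup_jX_j$ and $Y=\bigcup_jY_j$, and let $D^i$ be the union of $i$ fresh independent copies
of $D$. Then
\[
\E[f(X)]\le(1+1/r)\,\E[f(Y\cup D^r)].
\]
\end{lemma}
\begin{proof}
Let $W_j=Y_1\cup\dots\cup Y_{j-1}\cup X_{j+1}\cup\dots\cup X_M$ and
$d_j(i)=\E[f_{W_j\cup D^i}(X_j)]\ge0$. Conditioning on $S=W_j\cup D^i$, the hypothesis gives
\begin{equation}\label{eq:hyb}
d_j(i+1)\le\E[f_{W_j\cup D^i}(Y_j)].
\end{equation}
Replace the $X_j$ by the $Y_j$ one at a time. For $1\le i\le r$, monotonicity and \eqref{eq:hyb} give
\begin{align*}
\E[f(X)]-\E[f(Y\cup D^r)]&\le\E[f(X\cup D^i)]-\E[f(Y\cup D^i)]\\
&=\sum_j\E\big[f_{W_j\cup D^i}(X_j)-f_{W_j\cup D^i}(Y_j)\big]\le\sum_j\big(d_j(i)-d_j(i+1)\big).
\end{align*}
Averaged over $i$, the right side is at most $\frac1r\sum_jd_j(1)$. By \eqref{eq:hyb} with $i=0$
and submodularity, $\sum_jd_j(1)\le\sum_j\E[f_{Y_1\cup\dots\cup Y_{j-1}}(Y_j)]=\E[f(Y)]$.
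\end{proof}

Put $\nu=t\mu$. For $u\ge0$, let $P(u)$ contain each $a$ independently with probability
$1-e^{-u\nu(a)}$. The union of independent copies of $P(u)$ and $P(u')$ is distributed as
$P(u+u')$. For every fixed $S$,
\begin{equation}\label{eq:derivative}
\frac{d}{du}\E[f_S(P(u))]=\sum_a\nu(a)\,\E[f_{S\cup P(u)}(a)],
\end{equation}
and the right side is nonincreasing in $u$.

\begin{lemma}\label{lem:sandwich}
$(1-\tau)\,\E[f(P(r^2))]\le\E[f(\Gamma)]\le(1+\tau)(1+4\tau)\,\E[f(P(r^2))]$.
\end{lemma}
\begin{proof}
Fix $S$. We have $\Pr[a\in P(1)]\le\nu(a)$. Together with Lemma~\ref{lem:score} for
$\sigma(a,R)=f_{S\cup R}(a)$, this gives
\[
\E[f_{S\cup T}(P(1))]\le\sum_a\nu(a)\,\E[f_{S\cup T}(a)]\le\E[f_S(G)].
\]
Apply Lemma~\ref{lem:hybrid} to $r^2$ pairs $X_j\sim P(1)$, $Y_j\sim G$, with $D\sim T$. This yields
$\E[f(P(r^2))]\le(1+\tau)\E[f(\Gamma)]$, which implies the first inequality.

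For the second, let the $X_j$ be the $r^2+r$ sets that form $\Gamma$. By Lemma~\ref{lem:envelope},
$\Pr[a\in X_j]\le\theta_j\nu(a)$, where $\theta_j=1$ for copies of $G$ and $\theta_j=2$ for copies
of $T$. Take $Y_j\sim P(\theta_j)$ and $D\sim P(2)$. Integrating \eqref{eq:derivative} over
$[0,\theta_j]$,
\[
\E[f_{S\cup D}(X_j)]\le\theta_j\sum_a\nu(a)\,\E[f_{S\cup P(2)}(a)]\le\E[f_S(Y_j)].
\]
Lemma~\ref{lem:hybrid} gives $\E[f(\Gamma)]\le(1+\tau)\E[f(P(r^2+4r))]$. The function
$u\mapsto\E[f(P(u))]$ is concave and vanishes at $0$, so
$\E[f(P(r^2+4r))]\le(1+4\tau)\E[f(P(r^2))]$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $x\in[0,1]^N$ and $\epsilon\in(0,1)$, the estimate $\widehat F$ satisfies
$|\widehat F-F(x)|\le\epsilon F(x)$ for all monotone submodular $f$. It is computed from
$2^{\Oh(\epsilon^{-2}\log^2(n/\epsilon))}$ queries that do not depend on $f$.
\end{theorem}
\begin{proof}
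The set $\Gamma$ uses $r^2+r$ seeds of $\Oh(m^2)$ bits and $r$ indices in $[n]$, which gives the
number of queries.

Let $\bar x$ be $x$ with its light coordinates set to zero, and let
$\Lambda=\sum_{a\text{ light}}x_af(a)$. Sample the heavy elements first and then the light ones in
turn. A light element $a$ adds $x_a\E[f_A(a)]$ to the expected value, where $A$ is the set sampled
before it. We have $f(a)-f(A)\le f_A(a)\le f(a)$ and $\E[f(A)]\le F(x)$, and the light coordinates
sum to at most $\tau$. Hence
\[
F(x)\le F(\bar x)+\Lambda\le(1+\tau)F(x).
\]
For heavy $a$ we have $(1-\tau)\lambda_a\le r^2\nu(a)\le\lambda_a$. By concavity of $1-e^{-u}$, the
marginals of $P(r^2)$ lie between $(1-\tau)^2\bar x$ and $\bar x$. So
$(1-\tau)^2F(\bar x)\le\E[f(P(r^2))]\le F(\bar x)$. With Lemma~\ref{lem:sandwich},
\[
(1-\tau)^3F(x)\le\widehat F\le(1+\tau)^2(1+4\tau)F(x).
\]
Since $\tau\le\epsilon/10$, both factors are within $\epsilon$ of $1$.
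\end{proof}

\section{A Nearly Matching Lower Bound for Deterministic Evaluation}\label{sec:lower}

In this section $n$ is sufficiently large and $m=\lceil\log n\rceil$.

\subsection{Description of the hard functions}

Let $\KC(\cdot\mid\cdot)$ be plain conditional Kolmogorov complexity for a fixed universal machine.
We encode a set as the sorted list of the $m$-bit names of its elements. Let $\omega$ be a string
that encodes $n$ and an arbitrary list of sets, and define
\[
\kappa(S)=\KC(S\mid\omega)/m .
\]
We write $S+a$ for $S\cup\{a\}$.

\begin{lemma}\label{lem:kappa}
There is a constant $c_0\ge1$, independent of $n$ and $\omega$, such that $\kappa(\emptyset)\le1$
and, whenever $|S|\le m$ and $a,b\notin S$ are distinct,
\[
|\kappa(S+a)-\kappa(S)|\le2,\qquad
\kappa(S+a+b)-\kappa(S+a)-\kappa(S+b)+\kappa(S)\le\frac{c_0\log m}{m}.
\]
\end{lemma}
\begin{proof}
All complexities below are conditional on $\omega$ and are $\Oh(m^2)$. We write $\lesssim$ for
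inequality up to an additive $\Oh(\log m)$ that does not depend on $\omega$. Clearly
$\KC(\emptyset)=\Oh(1)$ and $\KC(S+a)\lesssim\KC(S)+m$. The pair $(S,a)$ is determined by $S+a$ and the
position of $a$ in it, so $\KC(S)\lesssim\KC(S,a)\lesssim\KC(S+a)$. This proves the first two claims.

Symmetry of information (Appendix~\ref{app:symmetry}) gives
$\KC(S)+\KC(a\mid S)\lesssim\KC(S,a)\lesssim\KC(S+a)$, and likewise for $b$. Concatenating
descriptions gives $\KC(S+a+b)\lesssim\KC(S)+\KC(a\mid S)+\KC(b\mid S)$. Adding these three
inequalities proves the last claim.
\end{proof}

Let $t=\lfloor m/(c_0\log m)\rfloor$, so that $t\to\infty$ and $4t\le m$. Define
\[
\phi(s)=s(10t-s),\qquad\psi(z)=\big(\max\{z-t/8,\,0\}\big)^2 .
\]
For $\iota\in\{0,1\}$, let $g_\iota(S)=\phi(|S|)+\frac{\iota}{18}\,\psi(\kappa(S))$ and
\[
f^\iota(S)=\begin{cases}\min\{g_\iota(S),\,21t^2\}&\text{if }|S|\le4t,\\ 21t^2&\text{otherwise.}\end{cases}
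\]
The function $f^0$ does not depend on $\omega$. Moreover $f^1\ge f^0$, with equality whenever
$\kappa(S)\le t/8$. In particular both functions vanish on $\emptyset$.

\subsection{Analysis}

\begin{lemma}\label{lem:hardsub}
The functions $f^0$ and $f^1$ are monotone submodular.
\end{lemma}
\begin{proof}
We first consider $g_\iota$ on sets of size at most $4t$. By Lemma~\ref{lem:kappa}, these sets have
$\kappa\le8t+1$. On $[0,8t+1]$ we have $0\le\psi'\le18t$. Adding an element therefore lowers
$\psi\circ\kappa$ by at most $36t$, while it raises $\phi$ by $10t-2|S|-1\ge2t$. So $g_\iota$ is
monotone on these sets.

Let $|S|\le4t-2$, and let $z,z_a,z_b,z_{ab}$ be the values of $\kappa$ on $S$, $S+a$, $S+b$ and
$S+a+b$. The function $\psi$ is convex and $\psi'$ is $2$-Lipschitz. Expanding around $z$,
\[
\psi(z_{ab})-\psi(z_a)-\psi(z_b)+\psi(z)\le\psi'(z)\,(z_{ab}-z_a-z_b+z)+(z_{ab}-z)^2
\le18t\cdot\frac1t+16=34 .
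\]
The second difference of $\phi$ is $-2$. So every second difference of $g_\iota$ in this range is at
most $-2+34/18<0$.

Taking the minimum with a constant preserves monotonicity and, for monotone functions, nonpositive
second differences. This covers all first and second differences of $f^\iota$ at sets $S$ with
$|S|<3t$. Since $\phi(s)\ge\phi(3t)=21t^2$ for $3t\le s\le4t$, the function $f^\iota$ is constant on
sets of size at least $3t$, so the remaining differences vanish.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $F^0$ and $F^1$ be the multilinear extensions of $f^0$ and $f^1$, and let $x_a=t/n$ for all $a$.
Then $F^1(x)\ge(1+\frac1{3000})F^0(x)>0$ for every $\omega$.
\end{lemma}
\begin{proof}
Let $R$ contain each element independently with probability $t/n$. By Chebyshev's inequality,
$t/2\le|R|\le2t$ with probability $1-o(1)$. Given a size $s$ in this range, $R$ is uniform over
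$\binom ns\ge(n/s)^s\ge2^{0.45tm}$ sets. Fewer than $2^{3tm/8+1}$ sets have $\kappa\le3t/8$. So with
probability $1-o(1)$ we have both $|R|\le2t$ and $\kappa(R)>3t/8$.

On this event $\phi(|R|)\le16t^2$ and $\psi(\kappa(R))\ge t^2/16$, so $f^1(R)\ge f^0(R)+t^2/288$.
Hence $F^1(x)-F^0(x)\ge t^2/300$. On the other hand $f^0(S)\le10t|S|$, so $0<F^0(x)\le10t^2$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every deterministic algorithm that evaluates the multilinear extension of monotone submodular
functions to within a factor $1\pm10^{-4}$ makes $n^{\Omega(\log n/\log\log n)}$ value queries in the
worst case. This holds with no restriction on adaptivity or computation.
\end{theorem}
\begin{proof}
Run the algorithm on $f^0$ and the point $x$ of Lemma~\ref{lem:gap}. Suppose that it makes at most
$2^{tm/10}$ queries. Let $\omega$ encode $n$ and the list of these queries, and build $f^1$ from
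this $\omega$. Each query $Q$ is described by its position in the list, so
$\kappa(Q)\le t/10+\Oh(1/m)\le t/8$ and $f^1(Q)=f^0(Q)$. The algorithm therefore behaves identically
on the two functions, and both are valid inputs by Lemma~\ref{lem:hardsub}. Its output is at most
$(1+10^{-4})F^0(x)$ and at least $(1-10^{-4})F^1(x)$, which contradicts Lemma~\ref{lem:gap}.
Finally, $tm=\Omega(\log^2n/\log\log n)$.
\end{proof}

\begin{thebibliography}{HRSV00}\small

\bibitem[AUV26]{AUV26} M.~Adamczyk, R.~Ueltzen and J.~Vondr\'ak. Optimal universal sets for
submodular functions. arXiv:2611.23637, 2026.

\bibitem[BF18]{BF18} N.~Buchbinder and M.~Feldman. Deterministic algorithms for submodular
maximization problems. \emph{ACM Trans. Algorithms}, 14(3), 2018.

\bibitem[BF24]{BF24} N.~Buchbinder and M.~Feldman. Deterministic algorithm and faster algorithm
for submodular maximization subject to a matroid constraint. \emph{FOCS}, 2024. arXiv:2408.03583.

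\bibitem[BF25]{BF25} N.~Buchbinder and M.~Feldman. Extending the extension: deterministic algorithm
for non-monotone submodular maximization. \emph{STOC}, 2025. arXiv:2409.14325.

\bibitem[BRS94]{BRS94} B.~Berger, J.~Rompel and P.~Shor. Efficient NC algorithms for set cover with
applications to learning and geometry. \emph{J. Comput. Syst. Sci.}, 49(3), 1994.

\bibitem[BRS19a]{BRS19a} E.~Balkanski, A.~Rubinstein and Y.~Singer. An exponential speedup in
parallel running time for submodular maximization without loss in approximation. \emph{SODA}, 2019.
arXiv:1804.06355.

\bibitem[BRS19b]{BRS19b} E.~Balkanski, A.~Rubinstein and Y.~Singer. An optimal approximation for
submodular maximization under a matroid constraint in the adaptive complexity model. \emph{STOC},
2019. arXiv:1811.03093.

\bibitem[BS18]{BS18} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular
function. \emph{STOC}, 2018.

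\bibitem[CCPV11]{CCPV11} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a
monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem[CK15]{CK15} A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming:
matchings, matroids, and more. \emph{Math. Program.}, 154, 2015.

\bibitem[CQ19a]{CQ19a} C.~Chekuri and K.~Quanrud. Submodular function maximization in parallel via
the multilinear relaxation. \emph{SODA}, 2019.

\bibitem[CQ19b]{CQ19b} C.~Chekuri and K.~Quanrud. Parallelizing greedy for submodular set function
maximization in matroids and beyond. \emph{STOC}, 2019. arXiv:1811.12568.

\bibitem[CUV26]{CUV26} C.~Chekuri, R.~Ueltzen and J.~Vondr\'ak. Universal set families for
maximization of nonnegative submodular and XOS functions. arXiv:2609.19528, 2026.

\bibitem[EN19]{EN19} A.~Ene and H.~L.~Nguyen. Submodular maximization with nearly-optimal
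approximation and adaptivity in nearly-linear time. \emph{SODA}, 2019. arXiv:1804.05379.

\bibitem[ENV19]{ENV19} A.~Ene, H.~L.~Nguyen and A.~Vladu. Submodular maximization with matroid and
packing constraints in parallel. \emph{STOC}, 2019. arXiv:1808.09987.

\bibitem[FMZ19]{FMZ19} M.~Fahrbach, V.~Mirrokni and M.~Zadimoghaddam. Submodular maximization with
nearly optimal approximation, adaptivity and query complexity. \emph{SODA}, 2019. arXiv:1807.07889.

\bibitem[FW14]{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via
non-oblivious local search. \emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem[GM75]{GM75} C.~Greene and T.~L.~Magnanti. Some abstract pivot algorithms.
\emph{SIAM J. Appl. Math.}, 29(3), 1975.

\bibitem[HRSV00]{HRSV00} D.~Hammer, A.~Romashchenko, A.~Shen and N.~Vereshchagin. Inequalities for
Shannon entropy and Kolmogorov complexity. \emph{J. Comput. Syst. Sci.}, 60(2), 2000.

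\bibitem[IW97]{IW97} R.~Impagliazzo and A.~Wigderson. P = BPP if E requires exponential circuits:
derandomizing the XOR lemma. \emph{STOC}, 1997.

\bibitem[KUW88]{KUW88} R.~Karp, E.~Upfal and A.~Wigderson. The complexity of parallel search.
\emph{J. Comput. Syst. Sci.}, 36(2), 1988.

\bibitem[LLV20]{LLV20} W.~Li, P.~Liu and J.~Vondr\'ak. A polynomial lower bound on adaptive
complexity of submodular maximization. \emph{STOC}, 2020. arXiv:2002.09130.

\bibitem[NW78]{NW78} G.~Nemhauser and L.~Wolsey. Best algorithms for approximating the maximum of a
submodular set function. \emph{Math. Oper. Res.}, 3(3), 1978.

\bibitem[NW94]{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness.
\emph{J. Comput. Syst. Sci.}, 49(2), 1994.

\bibitem[NWF78]{NWF78} G.~Nemhauser, L.~Wolsey and M.~Fisher. An analysis of approximations for
maximizing submodular set functions I. \emph{Math. Program.}, 14, 1978.

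\bibitem[RRV02]{RRV02} R.~Raz, O.~Reingold and S.~Vadhan. Extracting all the randomness and reducing
the error in Trevisan's extractors. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.

\bibitem[ZL70]{ZL70} A.~Zvonkin and L.~Levin. The complexity of finite objects and the development
of the concepts of information and randomness by means of the theory of algorithms.
\emph{Russian Math. Surveys}, 25(6), 1970.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Parallel Time}\label{app:depth}

Under a cardinality constraint, the work between the rounds of Theorem~\ref{thm:main} is also
parallel. Each $\M_j$ is then a uniform matroid with loops and parallel copies, so prices and
maximum-weight independent sets are found by sorting. The prefixes and envelopes of one seed are
computed in polylogarithmic depth with polynomial work. Choosing among $2^{\Oh(\log^2n)}$ seeds takes
depth $\Oh(\log^2n)$. With unit-cost value queries and arithmetic, the case $L=2$ is thus a
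deterministic PRAM algorithm of polylogarithmic depth and $n^{\Oh(\log n)}$ work.

\section{Missing Analysis from Section~\ref{sec:lower}}\label{app:symmetry}

We need symmetry of information~\cite{ZL70} with an error term that does not depend on the
condition. The standard proof gives this, and we include it.

\begin{lemma}
For all strings $x,y,\omega$, with $d=\KC(x,y\mid\omega)$,
\[
\KC(x\mid\omega)+\KC(y\mid x,\omega)\le d+\Oh(\log(d+2)),
\]
where the constant depends only on the universal machine.
\end{lemma}
\begin{proof}
Given $\omega$ and $d$, one can enumerate the pairs of complexity at most $d$. There are fewer than
$2^{d+1}$ of them. Let $j\le d$ be such that the number of these pairs with first coordinate $x$ lies
in $[2^j,2^{j+1})$. Given $x$ and $\omega$, the string $y$ is specified by $d$ and by its position
among those pairs, which takes $j+1$ bits. Fewer than $2^{d+1-j}$ strings are the first coordinate of
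at least $2^j$ pairs, and they can be enumerated from $\omega$, $d$ and $j$. So given $\omega$, the
string $x$ is specified by $d$, $j$ and a position of $d+1-j$ bits. Adding the two lengths proves the
lemma.
\end{proof}

\end{document}
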